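\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Smale solenoids in lens spaces from a single shear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jiang, Ni and Wang determined (1) which closed orientable 3-manifolds
carry a knotted Smale solenoid attractor, and (2) which ones carry a
diffeomorphism whose non-wandering set is made of Smale solenoids. We
give a simpler proof of both results. The main step, until now an
isotopy of links described by pictures, is replaced by one shear of a
3-ball and is checked by reading off a formula.
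\end{abstract}

\section{Introduction}
\label{s:1}

The solenoid is one of the first examples of a hyperbolic attractor
in Smale's paper \cite{S}. It is defined by a map of a solid torus
into itself, and one may ask over which closed 3-manifolds such a map
extends. Jiang, Ni and Wang answered this in \cite{JNW}. We recall
their setting and their results.

Let $S^1$ and $D^2$ be the unit circle and the unit disc of $\C$. A
{\em Smale map} of degree $w\ge2$ is a smooth embedding of
$S^1\times D^2$ into its interior of the form
\[
e(u,z)=\bigl(u^w,\ b(u)+w^{-2}u^l z\bigr),\qquad l\in\Z .
\]

\begin{definition}
Let $f$ be a diffeomorphism of a 3-manifold $M$, and let $N\subset M$
be a solid torus on which $f$ is conjugate to a Smale map of degree
$w$. Then $S=\bigcap_{n\ge0}f^n(N)$ is a $w$-adic {\em Smale solenoid
attractor} of $f$, with {\em defining solid torus} $N$. Such an
attractor of $f^{-1}$ is a {\em repeller} of $f$, and both kinds are
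called {\em Smale solenoids}. A Smale solenoid is {\em knotted} if it
has no defining solid torus whose core bounds a disc in $M$.
\end{definition}

Throughout, $M$ is a closed, connected, orientable 3-manifold.

\begin{theorem}[\cite{JNW}]
\label{t:1}
Some diffeomorphism of $M$ has a knotted Smale solenoid in its
non-wandering set \emph{IF} and \emph{ONLY IF} one of the prime
factors of $M$ is a lens space $L(p,q)$ with $|p|\ge2$.
\end{theorem}

\begin{theorem}[\cite{JNW}]
\label{t:2}
Some diffeomorphism $f$ of $M$ has a finite union of Smale solenoids
as its non-wandering set $\Omega(f)$ \emph{IF} and \emph{ONLY IF}
$M=L(p,q)$ with $p\ne0$.

On $L(p,q)$ one can take $\Omega(f)$ to be a pair of explicit
$|mp+1|$-adic solenoids, for any integer $m$ with $|mp+1|\ge2$.
\end{theorem}

The second part of Theorem \ref{t:2} is stated in \cite{JNW} for
$m=1$; the other values of $m$ appear there in a remark.

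\subsection*{Motivations of the proof}

\subsubsection*{From the earlier constructions}
The heart of both theorems is the IF part. Let $c_1,c_2$ be the cores
of the two Heegaard solid tori of $L(p,q)$. One needs a diffeomorphism
$g$ such that $g(c_2)$ is braided about $c_1$ and, at the same time,
$g^{-1}(c_1)$ is braided about $c_2$. In \cite[Lemma 3]{JNW} the two
braids are made by band sums, and $g$ comes from a three-step isotopy
of a link, which is followed in pictures from both sides of the
Heegaard torus. The authors ask there for another proof.

Ma and Yu \cite{MY1} obtained all Smale solenoids in a given lens
space by an inductive construction. Gibbons \cite{G} had built
examples on $S^3$, and part of the work in \cite{JNW} and \cite{MY1}
was anticipated by Bothe \cite{B}. (For these three papers we rely on
the account in \cite{MY2}.) The pictorial method was carried to genus
two by Ma and Yu \cite{MY2} and by Wang and Zhang \cite{WZ}. Two
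features of our construction are already present there: the
interaction of the two spines is confined to balls in \cite{MY2}, and
the final map is written as a contraction, followed by an isotopy,
followed by an expansion in \cite{WZ}.

\subsubsection*{From H\'enon maps}
In $S^3$ the condition on $g$ gives an exchangeable braid in the sense
of Morton \cite{Mo}, and Hubbard and Oberste-Vorth \cite{HO} found
pairs of solenoids in the sphere at infinity of a complex H\'enon map.
Up to a linear factor a H\'enon map is a shear, and a shear is
inverted by changing a sign. This suggests our choice of $g$. In
suitable local coordinates $(t,z)\in\R\times\C$ on any lens space, the
cores are the lines $z=1$ and $z=0$, and we take
\[
g(t,z)=(t,\ z+1-h(t)),
\]
where the loop $h$ goes $m$ times round $0$. Both braiding conditions
then become the same statement, that $t+\arg h(t)$ is increasing. No
link has to be followed through an isotopy, the number $q$ plays no
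role, and all $m\ge1$ are obtained at once. This is Lemma \ref{l:2},
the new step of the paper.

\subsubsection*{From 3-manifold topology}
For the ONLY IF parts we keep the idea of \cite{JNW} of finding a
compressing disc by Haken's theorem. As is done for genus two in
\cite{MY2}, we use this disc for the global statement as well. The
Spectral Decomposition Theorem, the Loop Theorem and the study of tori
inside a solid torus, all used in \cite{JNW}, are then not needed.

\subsection*{The structure of the paper}
Section \ref{s:2} lists the standard facts that we quote. The ONLY IF
parts are proved in Section \ref{s:3}. The IF parts are proved in
Section \ref{s:4} for $mp>0$, which includes the case worked out in
\cite{JNW}. Section \ref{s:5} is a supplement, needed only for the
second part of Theorem \ref{t:2} when $mp<0$.

\section{Facts from dynamics and from topology}
\label{s:2}

\subsection*{From dynamics}

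A point lies in $\Omega(f)$ if each of its neighborhoods $U$ meets
$f^n(U)$ for infinitely many $n$. Thus $\Omega(f)=\Omega(f^{-1})$, and
this set contains all limit points of forward and backward orbits.

Let $S$ be a Smale solenoid attractor with defining solid torus $N$.
Its {\em basin} is the increasing union
$W(S)=\bigcup_{n\ge0}f^{-n}(\Int N)$. Forward orbits in $W(S)$
approach $S$. The basin of a repeller is defined using $f^{-1}$.

\medskip
(a) {\em $\Omega(f)\cap W(S)=S$.} Periodic points are dense in $S$
\cite{S}. A point of $W(S)-S$ has a neighborhood $f^i(\Int N)-f^j(N)$
with $i<j$, and $f^n$ moves it into $f^j(N)$ for all $n\ge j-i$.

(b) {\em The backward orbit of a point $x\notin S$ has no limit point
in $S$}, because $f^{-n}(x)\notin N$ for all large $n$. In particular
an attractor is not a repeller.

(c) {\em Distinct Smale solenoids of $f$ are disjoint.} Each is a
nested intersection of solid tori, hence compact and connected, so by
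(a) it is a component of $\Omega(f)$. It follows that distinct
attractors have disjoint basins, and so do distinct repellers.

\subsection*{From 3-manifold theory}

A {\em compressing disc} for a surface $T$ is an embedded disc which
meets $T$ exactly in its boundary, that circle being essential in $T$.
A torus with no such disc is {\em incompressible}. A 2-handle attached
to a solid torus along a curve which runs $p\ge1$ times along the core
gives a lens space $L(p,q)$ minus an open ball. We have $L(1,q)=S^3$,
and $L(p,q)$ is prime for $p\ge2$. See \cite{J} for these facts and
for the next two.

\medskip
{\sc Haken's Finiteness Theorem.} Among infinitely many disjoint
incompressible tori in a compact orientable 3-manifold, some two
cobound a product $T^2\times[0,1]$.

\medskip
{\sc Alexander's Theorem.} A 2-sphere in the interior of a solid torus
bounds a ball there.

\subsection*{From differential topology}

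The following are in \cite[Chapters 4 and 8]{H}. Here $V$ is a
connected oriented 3-manifold without boundary, and all embeddings are
smooth.

\medskip
{\sc Isotopy Extension Theorem.} If $j,j'$ are isotopic embeddings of
a compact manifold in $V$, then $j'=kj$ for a compactly supported
diffeomorphism $k$ of $V$ which is isotopic to the identity.

\medskip
{\sc Uniqueness of Tubes and Balls.} If two orientation preserving
embeddings $j,j':S^1\times D^2\to V$ agree on $S^1\times0$, then $j$
is isotopic to $(u,z)\mapsto j'(u,u^lz)$ for some $l\in\Z$. Any two
orientation preserving embeddings of the closed 3-ball in $V$ are
isotopic.

\section{Proof of the ONLY IF parts}
\label{s:3}

Let $N$ be a defining solid torus of an attractor of $f$, with core
$c$, and let $X=M-\Int N$. The formula for $e$ is not used in this
section. What matters is that $f(N)\subset\Int N$ and that $f$
multiplies $H_1(N)$ by an integer $w$ with $|w|\ge2$. (If the
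conjugacy is only topological, replace $N$ by $f(N)$, whose boundary
is bicollared and hence tame.)

\begin{lemma}
\label{l:1}
There is a properly embedded disc $D\subset X$ with
$[\partial D]\ne0$ in $H_1(N)$.
\end{lemma}

\begin{proof}
Put $N^n=f^{-n}(N)$ and $T_n=\partial N^n$. For $i<j$ the inclusion
$N^i\subset N^j$ multiplies $H_1$ by $w^{j-i}$.

Suppose that $\partial N$ has no compressing disc in $X$. Applying
$f^{-n}$, we see that $T_n$ has none outside $N^n$. A compressing disc
inside $N^n$ is a meridian disc, so it has intersection number
$\pm w^n$ with $c$ and does not lie in $X$. Thus $T_1,T_2,\dots$ are
disjoint incompressible tori in $X$. By Haken's theorem some
$N^j-\Int N^i$, $i<j$, is a product. Then $N^i\subset N^j$ is an
isomorphism on $H_1$, which is false.

So $\partial N$ has a compressing disc $D\subset X$. If
$[\partial D]=0$ in $H_1(N)$, then $D$ and a meridian disc of $N$ form
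a sphere $\Sigma$ with $\Sigma\cdot c=\pm1$. Hence
$f(\Sigma)\cdot f(c)=\pm1$. This is impossible, since $f(c)$ is
homologous to $wc$.
\end{proof}

Let $p=|[\partial D]|\ge1$. Add a thickened copy of $D$ to $N$ as a
2-handle, and let $Y\subset X$ be the closure of the rest of $M$. Then
$\partial Y$ is a sphere, and
\begin{equation}
\label{e:sum}
M=L(p,q)\,\#\,\widehat Y,
\end{equation}
where $\widehat Y$ is $Y$ capped off by a ball.

\begin{proof}[Proof of the ONLY IF part of Theorem \ref{t:1}]
Replacing $f$ by $f^{-1}$ if necessary, we may assume that the knotted
solenoid is an attractor. If $p=1$, then $\partial D$ and $c$ cobound
an annulus in $N$, so $c$ bounds a disc. Hence $p\ge2$ in
\eqref{e:sum}.
\end{proof}

\begin{proof}[Proof of the ONLY IF part of Theorem \ref{t:2}]
Let $A$ be the union of the attractors. By (c), $M-A$ is an increasing
union of complements of finitely many disjoint solid tori, so it is
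non-empty and connected. The backward orbit of a point of $M-A$ has a
limit point in $\Omega(f)$, which by (b) belongs to a repeller. So
$M-A$ is covered by the basins of the repellers. These are open and
disjoint, hence $M-A\subset W(R)$ for a single repeller $R$. Every
repeller lies in $M-A$, so by (a) $R$ is the only one. The same
argument for $f^{-1}$ shows that there is exactly one attractor.

Form \eqref{e:sum} for this attractor. The compact set $Y$ lies in
$M-A\subset W(R)$, hence in the interior of a solid torus. By
Alexander's theorem $Y$ is a ball. Thus $M=L(p,q)$ with $p\ge1$.
\end{proof}

\section{Proof of the IF parts}
\label{s:4}

Since $L(p,q)=L(-p,-q)$, we may assume $p\ge1$, changing the sign of
$m$ along with that of $p$. Let $\zeta=e^{2\pi i/p}$. We write
$L=L(p,q)$ as the quotient of $\C^2-\{0\}$ by
\[
[z_1,z_2]=[\lambda z_1,\lambda z_2]=[\zeta z_1,\zeta^qz_2],
\qquad\lambda>0 .
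\]
It is the union of the solid tori $N_1=\{|z_2|\le|z_1|\}$ and
$N_2=\{|z_1|\le|z_2|\}$, whose cores are
\[
c_1(t)=[e^{it},0],\qquad c_2(t)=[0,e^{it}],\qquad |t|\le\pi/p .
\]
Put $V_1=L-c_2$ and $V_2=L-c_1$. We identify each pair $(V_i,N_i)$
with $(S^1\times\C,\,S^1\times D^2)$, by
\[
[v,z]\mapsto(v^p,v^{-q}z)\ \text{ on }V_1,\qquad
[z,v]\mapsto(v^p,v^{-q'}z)\ \text{ on }V_2,
\]
where $|v|=1$ and $qq'\equiv1 \bmod p$. A {\em closed braid of degree
$w$} in $S^1\times\C$ is an embedded oriented circle whose projection
to $S^1$ is a local diffeomorphism of degree $w$. In $V_i$ this means
that $\arg z_i$ has nowhere zero derivative along the circle and
changes by $2\pi w/p$ in all.

\subsection*{Proof of the IF part of Theorem \ref{t:2}}

{\bf Claim.} {\em Let $m\ge1$ and $w=mp+1$. There is an orientation
preserving diffeomorphism $f$ of $L$ such that $f|N_2$ and
$f^{-1}|N_1$ are Smale maps of degree $w$.}

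\medskip
The Claim suffices. Indeed, let $S_2\subset N_2$ be the attractor and
$S_1\subset N_1$ the repeller. A point outside
$S_1=\bigcap_{n\ge0}f^{-n}(N_1)$ has a forward iterate in
$L-N_1=\Int N_2$, so it lies in $W(S_2)$. By (a),
$\Omega(f)=S_1\cup S_2$.

\begin{lemma}
\label{l:2}
There is an orientation preserving diffeomorphism $g$ of $L$ such that
$g(c_2)\subset V_2$ and $g^{-1}(c_1)\subset V_1$ are closed braids of
degree $w$.
\end{lemma}

\begin{proof}
The map
\[
\Phi:\R\times\C\to L,\qquad \Phi(t,z)=[e^{it}z,\ e^{it}(1-z)],
\]
is a local diffeomorphism, with local inverse $t=\arg(z_1+z_2)$,
$z=z_1/(z_1+z_2)$. The preimages of $c_1$ and $c_2$ are the lines
$z=1$ and $z=0$. The map $\Phi$ is injective on $\{0\}\times[0,1]$,
because the ratio $|z_1|:|z_2|$ is well defined on $L$. So for some
small $\varepsilon<1/p$ it embeds
$U=(-2\varepsilon,2\varepsilon)\times\Delta_{2\varepsilon}$, where
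$\Delta_\varepsilon$ denotes the open $\varepsilon$-neighborhood of
$[0,1]$ in $\C$.

Fix $0<\delta<\varepsilon$. Let $h$ be a loop which runs from $1$ to
$\delta$ along the real axis, goes $m$ times round the circle
$|z|=\delta$, and returns to $1$. Precisely, $h=\rho e^{i\psi}$ with
smooth functions $\rho:\R\to[\delta,1]$ and $\psi:\R\to\R$, where
\begin{itemize}
\item $\rho=\delta$ for $|t|\le\varepsilon/2$, and $\rho=1$ for
$|t|\ge\varepsilon$;
\item $\psi$ is monotone, $\psi=0$ for $t\le-\varepsilon/2$, and
$\psi=2\pi m$ for $t\ge\varepsilon/2$.
\end{itemize}
Take a smooth real function $\kappa$ with compact support in
$\Delta_{2\varepsilon}$ and equal to $1$ on $\Delta_\varepsilon$. Let
$g$ be the time-one map of the flow
\[
\dot t=0,\qquad \dot z=\kappa(z)\,(1-h(t))
\]
on $U\cong\Phi(U)$, extended to $L$ by the identity. The convex set
$\Delta_\varepsilon$ contains $0$, $1$, $h(t)$ and $1-h(t)$. Hence
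$g(t,0)=(t,1-h(t))$ and $g(t,h(t))=(t,1)$. That is, for
$|t|\le\pi/p$,
\begin{equation}
\label{e:braids}
\begin{aligned}
g(c_2(t))&=[\,e^{it}(1-h(t)),\ e^{it}h(t)\,],\\
g^{-1}(c_1(t))&=[\,e^{it}h(t),\ e^{it}(1-h(t))\,].
\end{aligned}
\end{equation}
The function $e^{it}h(t)$ never vanishes. Its argument $t+\psi(t)$ has
derivative at least $1$ and increases by $2\pi/p+2\pi m=2\pi w/p$. So
both curves are closed braids of degree $w$.
\end{proof}

It remains to pass from the cores to the solid tori. This step is
routine and common to all the constructions; we give it in full.

\begin{lemma}
\label{l:3}
Let $N=S^1\times D^2$, and let $j:N\to\Int N$ be an orientation
preserving embedding which takes the core to a closed braid of degree
$w\ge2$. Then $kj$ is a Smale map for some compactly supported
diffeomorphism $k$ of $\Int N$.
\end{lemma}

\begin{proof}
Write the braid as a product of half twists of adjacent strings. Place
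the strings at the midpoints of $w$ equal subintervals of $[-1,1]$,
and perform each half twist by rotating two adjacent points rigidly
about their midpoint. After this isotopy $j(u,0)=(u^w,b(u))$, and in
every disc $u\times D^2$ the strings are at least $2/w$ apart and at
least $1/w$ from the boundary. As $w^{-2}<1/w$, the map
$(u,z)\mapsto(u^w,b(u)+w^{-2}z)$ embeds $N$ in $\Int N$. It preserves
orientation and agrees with $j$ on the core. Now apply the uniqueness
of tubes and isotopy extension.
\end{proof}

\begin{proof}[Proof of the Claim]
Put $r[z_1,z_2]=[\eta z_1,z_2]$ with $\eta>0$, and $F=rgr$. The map
$r$ fixes the cores pointwise and preserves $\arg z_1$ and $\arg z_2$.
So $F(c_2)$ and $F^{-1}(c_1)$ are still closed braids of degree $w$.

Choose a compact neighborhood $C$ of $c_2$ with $g(C)\subset V_2$. For
small $\eta$ we have $r(N_2)\subset C$ and $r(g(C))\subset\Int N_2$.
Hence $F(N_2)\subset\Int N_2$, and taking complements gives
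$F^{-1}(N_1)\subset\Int N_1$.

By Lemma \ref{l:3} there are diffeomorphisms $k_i$ of $L$, supported
in $\Int N_i$, such that $k_2F|N_2$ and $k_1F^{-1}|N_1$ are Smale
maps. Put
\[
f=k_2\,F\,k_1^{-1}.
\]
Since $k_1$ is the identity on $N_2$ and $k_2$ is the identity on
$N_1$, these two Smale maps are $f|N_2$ and $f^{-1}|N_1$.
\end{proof}

The two solenoids are explicit: their defining solid tori are $N_2$
and $N_1$, and their braids are, up to isotopy, the curves
\eqref{e:braids}.

\subsection*{Proof of the IF part of Theorem \ref{t:1}}

Let $M=L\#M'$ with $p\ge2$. Take $f$ from the Claim and a closed ball
$B\subset\Int N_1$. Since $f^{-1}(B)\subset\Int N_1$, the uniqueness
of balls gives a diffeomorphism $k$ supported in $\Int N_1$ with
$k|B=f^{-1}|B$. Then $fk$ is the identity on $B$ and equals $f$ on
$N_2$. Form the connected sum inside $B$, and extend $fk$ by the
identity. The resulting diffeomorphism of $M$ has $S_2$ as a Smale
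solenoid attractor.

The class of $c_2$ generates the summand $\Z/p$ of $H_1(M)$, so every
iterate of $c_2$ is non-zero in $H_1(M)$. Any defining solid torus of
$S_2$ contains such an iterate, so its core bounds no disc. Thus $S_2$
is knotted. \qed

\section{The case of negative $m$}
\label{s:5}

Let $p\ge1$ and $d=mp+1\le-2$. We show that Lemma \ref{l:2} holds with
$w=|d|$. The Claim for this $w$ then follows with no change, and this
completes the second part of Theorem \ref{t:2}.

Construct $g$ as before, now with $\psi$ decreasing. Choose $\psi$
first, and then $\delta$ so small that
$\alpha(t)=t+\Arg(1-\delta e^{i\psi(t)})$ has positive derivative.

\begin{lemma}
\label{l:4}
The two curves \eqref{e:braids} are isotopic, in $V_2$ and in $V_1$
respectively, to closed braids of degree $d$.
\end{lemma}

\begin{proof}
We treat the first curve; for the second, exchange $z_1$ and $z_2$.
Put $a=|1-h|/|h|$, a smooth function which vanishes near
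$t=\pm\pi/p$. Put $\chi(t)=\exp(-1/\cos(pt/2))$, which is positive for
$|t|<\pi/p$ and vanishes to infinite order at $t=\pm\pi/p$. For
$0\le s\le1$ define
\[
K_s(t)=\bigl[\,(a(t)+s\chi(t))\,e^{i\alpha(t)},\ e^{i\varphi_s(t)}\,\bigr],
\qquad
\varphi_s(t)=(1-s)(t+\psi(t))+s(td+\pi m).
\]
The values $\varphi_s(\pm\pi/p)$ do not depend on $s$, so these are
closed curves in $V_2$ through the point $P=c_2(\pm\pi/p)$. We have
$K_0=g(c_2)$, and along $K_1$ the derivative of $\arg z_2$ is the
constant $d$.

For $s>0$ and $|t|<\pi/p$ we have $z_1\ne0$ at $K_s(t)$. There
$\arg z_1$, which is well defined modulo $2\pi/p$ on $V_1$, equals
$\alpha(t)$, and $\alpha$ increases from $-\pi/p$ to $\pi/p$ with
positive derivative. So $K_s$ is a simple closed curve, immersed away
from $P$.

Near $P$, let $\tau$ be the parameter measured from $P$, and put
$\lambda_s=1-s+sd$. In $V_2=S^1\times\C$ the first coordinate of $K_s$
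is $-e^{ip\lambda_s\tau}$. The second has modulus $s\chi$ and vanishes
to infinite order at $\tau=0$. So $K_s$ is a smooth family, and it
consists of embeddings except at $s_0=1/(1-d)$, where $\lambda_s=0$.
In particular $K_1$ is a closed braid of degree $d$.

The isotopy class does not change at $s_0$. For $s$ near $s_0$, the
squared distance to $P$, namely $(p\lambda_s\tau)^2+s^2\chi^2$, has
positive derivative in $|\tau|$ for small $\tau\ne0$. Fix a small
round ball about $P$. For $s$ near $s_0$ the curves $K_s$ cross its
boundary transversely in two points, and outside it they move by a
smooth isotopy. Inside it, for $s\ne s_0$, the curve $K_s$ is an arc
on which the distance to the center has a single critical point, so it
is unknotted. Unknotted arcs in a ball with the same ends are
isotopic, and the lemma follows.
\end{proof}

By isotopy extension there are diffeomorphisms $g_i$ of $L$, with
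compact support in $V_i$, such that $g_2g(c_2)$ and $g_1g^{-1}(c_1)$
are closed braids of degree $d$. Since $g_1$ fixes $c_2$ and $g_2$
fixes $c_1$, these braids are $G(c_2)$ and $G^{-1}(c_1)$ for
$G=g_2gg_1^{-1}$. Finally, the involution
$\sigma[z_1,z_2]=[\bar z_1,\bar z_2]$ preserves the orientation of
$L$, reverses both cores, and changes the signs of $\arg z_1$ and
$\arg z_2$. So $G\sigma$ satisfies Lemma \ref{l:2} with $w=|d|$. \qed

\end{document}
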